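\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
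\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ang}[1]{\langle #1 \rangle}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\begin{document}

\title{Spectral obstructions to invariant colorings of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyons and Schramm asked in 1997 whether every Cayley graph of chromatic number $k$ has an invariant random $k$-coloring. We show that the answer is negative, and that no function of the chromatic number gives enough colors. For every $k$, the free group $\bF_2$ has a Cayley graph of chromatic number $3$ with no invariant random $k$-coloring. The obstruction is Hoffman's bound for pmp graphs, applied to all measure-preserving actions at once. Next, we find such Cayley graphs of free groups that have arbitrarily large girth and map homomorphically to an arbitrarily long odd cycle. We deduce that bipartiteness is the only finite coloring condition that guarantees an invariant coloring with a bounded number of colors. Finally, we show that the question has a negative answer over every finitely generated group containing $\bF_2$.
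\end{abstract}

\maketitle

\section{Introduction}

A recurring question in measurable combinatorics and in probability on groups is whether a problem that can be solved on an infinite graph can also be solved symmetrically. Individual solutions are seldom preserved by the automorphisms of the graph, so one asks for a random solution whose law is preserved. For background, see \cite{AL07,KM20}.

This paper concerns vertex colorings. Let $\Gamma$ be a group with a finite symmetric generating set $S$, and let $G=\Cay(\Gamma,S)$ be its Cayley graph. An \emph{invariant random $k$-coloring} of $G$ is a $\Gamma$-invariant probability measure on the proper $k$-colorings of $G$. In 1997, Lyons and Schramm asked whether every Cayley graph $G$ has an invariant random coloring with $\chi(G)$ colors. The question is recorded by Lyons and Nazarov \cite[Section~5]{LN11}; see also \cite[Section~10]{AL07} and \cite{CK13}.

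The answer is positive if $\Gamma$ is amenable, by averaging. It is also positive if $\chi(G)=2$, since there are then exactly two $2$-colorings. For general Cayley graphs, the known upper bounds are in terms of the degree $d$. Schramm showed that $d+1$ colors suffice (see \cite{LN11}), and this was lowered to $d$, for infinite Cayley graphs with $d\geq3$, through the work of Conley, Kechris, Marks, and Tucker-Drob \cite{CK13,CKT13,CMT16}. Lower bounds are known for restricted classes of random colorings. For instance, a factor of iid coloring of the $d$-regular tree needs at least about $d/(2\log d)$ colors \cite[Section~5]{LN11}. Such bounds do not bear on the question, as the invariant $2$-coloring of the tree shows. We are not aware of an earlier counterexample.

Our starting point is the spectral theory of Borel probability-measure-preserving (\emph{pmp}) graphs developed by Higgins, Spaas, and Tenenbaum \cite{HST26}. They show that a bounded-degree Borel pmp graph $\G$ with at least one edge at a positive-measure set of vertices satisfies
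$$
\chi^{\mathrm{ap}}_\mu(\G)\geq 1-\frac{M(T_\G)}{m(T_\G)},
$$
where $\chi^{\mathrm{ap}}_\mu$ is the approximate measurable chromatic number, and $M(T_\G)$ and $m(T_\G)$ are the top and bottom of the spectrum of the adjacency operator \cite[Theorem~6.8]{HST26}. This is the measurable form of Hoffman's theorem \cite{Hof70}. For Schreier graphs it goes back to \cite[Proposition~4.16]{CK13} and \cite[Section~3]{LN11}. The bound is normally applied to one action whose spectrum is understood, such as a Bernoulli shift. An invariant random coloring, however, can come from any pmp action. We therefore construct $3$-colorable Cayley graphs for which the bottom of the spectrum is close to $0$ in \emph{every} unitary representation.

Our first main result answers the question of Lyons and Schramm.

\begin{main}[{Theorem~\ref{thm:cayley}}]\label{main:F2}
For every $k$, the free group $\bF_2$ has a finite symmetric generating set $S$ such that $\Cay(\bF_2,S)$ has chromatic number $3$ and has no invariant random $k$-coloring. In fact, every invariant random independent set in $\Cay(\bF_2,S)$ has density less than $1/k$.
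\end{main}

The value $3$ is best possible, by the bipartite case above. The theorem also rules out random colorings that are invariant under the full automorphism group of the graph, since these are in particular $\bF_2$-invariant.

The colorings come from an action on the Cantor set through Thompson's group $V$. Consider the continuous maps from the Cantor set onto three colors, and join two maps if they disagree at every point. This is essentially an exponential graph in the sense of \cite{ES85}, and evaluation at any point is a $3$-coloring of it. An invariant random coloring gives a vector for each map, and the inner product of two such vectors depends only on the orbit of the pair. We find maps $f_1,\dots,f_n,g_1,\dots,g_n$ such that $(f_j,g_l)$ is an edge for $j<l$, while for $j>l$ it takes all nine pairs of values. Inner products in a Hilbert space cannot detect a long linear order, so these two kinds of pairs have nearly the same inner product. The second kind forms arbitrarily large cliques, so its inner product cannot be substantially negative. This is the lower bound on the spectrum that we need.

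The fact about linear orders is a quantitative form of Grothendieck's double limit criterion \cite{Gro52}, familiar from the theory of triangular truncation \cite{KP70}. Tsankov's classification of the unitary representations of oligomorphic groups \cite{Tsa12}, which covers the homeomorphism group of the Cantor set, suggested that such a bound should hold. Our proof does not use that classification.

The generating sets in Theorem~\ref{main:F2} are finite subsets of a single infinite set, which has the following recurrence property.

\begin{main}[{Corollary~\ref{cor:recurrence}}]\label{main:recurrence}
There is a symmetric set $\Sigma\sub\bF_2\setminus\{1\}$ such that $\Cay(\bF_2,\Sigma)$ is $3$-colorable and
$$
\sup_{s\in\Sigma}\mu(A\cap sA)\geq\mu(A)^2
$$
for every pmp action of $\bF_2$ on a space $(X,\mu)$ and every measurable $A\sub X$.
\end{main}

In an amenable group, a set of measurable recurrence always has a Cayley graph of infinite chromatic number. K\v{r}\'{\i}\v{z} \cite{Kri87} showed that the converse of this implication fails in $\Z$. Theorem~\ref{main:recurrence} shows that the implication itself fails in $\bF_2$.

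Next, we show that the graphs can be made both locally tree-like and nearly bipartite. In this version the spectral bound holds for the ordinary, unweighted adjacency operator.

\begin{main}[{Theorem~\ref{thm:girth} and Corollary~\ref{cor:schreier}}]\label{main:girth}
Let $C$ be an odd cycle, let $g\geq3$, and let $\eps>0$. There is a Cayley graph $G=\Cay(\Gamma,S)$ of a finitely generated free group with the following properties:
\begin{enumerate}
\item $G$ admits a homomorphism to $C$ and has girth at least $g$.
\item The Schreier graph $\G$ of every free pmp action of $\Gamma$ satisfies $m(T_\G)\geq-\eps\abs{S}$, and hence $\chi^{\mathrm{ap}}_\mu(\G)\geq1+1/\eps$.
\item Every invariant random independent set in $G$ has density at most $\eps/(1+\eps)$.
\end{enumerate}
\end{main}

The passage to large girth is a random sparsification in the tradition of Erd\H{o}s \cite{Erd59} and Ne\v{s}et\v{r}il--R\"odl \cite{NR89}. We control its effect in all representations by Grothendieck's inequality, which Gu\'edon and Vershynin \cite{GV16} used in a similar way for sparse random graphs.

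Since the odd cycle is arbitrary, we can settle the version of the question in which colorings are replaced by homomorphisms to finite graphs. The dividing line is the one that Brakensiek and Guruswami \cite{BG21} conjectured for the complexity of promise graph homomorphism problems.

\begin{main}[{Theorem~\ref{thm:dichotomy}}]\label{main:dichotomy}
Let $H$ and $H'$ be finite simple graphs, each with at least one edge. The following are equivalent:
\begin{enumerate}
\item Every Cayley graph with a homomorphism to $H$ has an invariant random homomorphism to $H'$.
\item $H$ is bipartite.
\end{enumerate}
\end{main}

Finally, we consider which groups have such Cayley graphs.

\begin{main}[{Theorem~\ref{thm:groups}}]\label{main:groups}
Let $\Gamma$ be a finitely generated group containing $\bF_2$. There is a constant $c$ such that, for every $k$, some Cayley graph of $\Gamma$ has chromatic number at most $c$ and no invariant random $k$-coloring.
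\end{main}

By the Tits alternative \cite{Tit72}, a finitely generated linear group is therefore amenable if and only if the question of Lyons and Schramm has a positive answer for all of its Cayley graphs. We do not know whether this holds for all finitely generated groups.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and proves the two Hilbert space estimates that we use. Section~\ref{sec:cantor} constructs the set $\Sigma$ and its coloring. In Section~\ref{sec:spectral}, we establish the spectral bound and prove Theorem~\ref{main:recurrence}. In Section~\ref{sec:colorings}, we prove Theorems~\ref{main:F2}, \ref{main:dichotomy}, and~\ref{main:groups}. Section~\ref{sec:girth} contains the proof of Theorem~\ref{main:girth}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cayley graphs and invariant colorings}

All groups are countable and discrete. For a symmetric set $S\sub\Gamma\setminus\{1\}$, let $\Cay(\Gamma,S)$ be the graph on $\Gamma$ in which $x$ is adjacent to $xs$ for each $s\in S$. We use this notation for arbitrary $S$, but the phrase \emph{a Cayley graph of $\Gamma$} always means that $S$ is finite and generates $\Gamma$. The group acts on $\Cay(\Gamma,S)$ by left multiplication.

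Let $H$ be a finite simple graph. The homomorphisms from $\Cay(\Gamma,S)$ to $H$ form a compact $\Gamma$-space, and an \emph{invariant random homomorphism} is an invariant Borel probability measure on this space. When $H$ is the complete graph on $k$ vertices, this is an invariant random $k$-coloring. An \emph{invariant random independent set} is a random independent set $I\sub\Gamma$ with $\Gamma$-invariant law. Its \emph{density} is the probability that $1\in I$. Each color class of an invariant random $k$-coloring is an invariant random independent set, and at least one of them has density at least $1/k$.

We record the two standard positive cases.

\begin{lem}\label{lem:positive}
Let $G=\Cay(\Gamma,S)$, and let $H$ be a finite simple graph. Then $G$ has an invariant random homomorphism to $H$ in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is amenable and $G$ has a homomorphism to $H$.
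\item $G$ is connected and bipartite, and $H$ has an edge.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), an amenable group preserves a probability measure on any nonempty compact space on which it acts continuously. For (2), there are exactly two homomorphisms from $G$ to a given edge of $H$, and we choose one uniformly.
\end{proof}

\subsection{Averaging operators and Hoffman's bound}

Let $\nu$ be a finitely supported symmetric probability measure on $\Gamma$. For a unitary representation $\rho$ of $\Gamma$, the operator $\rho(\nu)=\sum_\gamma\nu(\gamma)\rho(\gamma)$ is a self-adjoint contraction. Define
$$
m(\nu)=\inf\{\ang{\rho(\nu)v,v}:\rho\text{ is a unitary representation of $\Gamma$ and }\norm{v}=1\}.
$$
This number is unchanged if $\Gamma$ is replaced by a subgroup containing $\supp\nu$. Indeed, representations of $\Gamma$ restrict to the subgroup, and every representation of the subgroup is contained in the restriction of its induced representation.

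The next lemma is Hoffman's bound with weights. Its proof is the computation in \cite[Theorem~6.2]{HST26}; see also \cite{CK13,LN11}.

\begin{lem}\label{lem:hoffman}
Let $\eps>0$, and suppose $m(\nu)\geq-\eps$.
\begin{enumerate}
\item For every pmp action of $\Gamma$ on $(X,\mu)$ and every $A\sub X$ of measure $a$,
$$
\sum_\gamma\nu(\gamma)\,\mu(A\cap\gamma A)\geq a^2-\eps a(1-a).
$$
\item If $\supp\nu\sub S$, then every invariant random independent set in $\Cay(\Gamma,S)$ has density at most $\eps/(1+\eps)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rho$ be the representation on $L^2(X)$, and put $f=1_A-a1$. Then $f\perp1$ and $\norm{f}^2=a(1-a)$. The sum in (1) equals
$$
\ang{\rho(\nu)1_A,1_A}=a^2+\ang{\rho(\nu)f,f}\geq a^2-\eps a(1-a).
$$
For (2), let $X$ be the space of independent sets, let $\mu$ be the given law, and let $A=\{I:1\in I\}$. For $s\in S$, the set $A\cap sA=\{I:1,s\in I\}$ is empty. So (1) gives $a^2\leq\eps a(1-a)$, that is, $a\leq\eps/(1+\eps)$.
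\end{proof}

\subsection{Triangular arrays of inner products}

For $n\geq2$, write $L_n=\sum_{t=2}^n1/t$, and note that $L_n\to\infty$. The following is a well-known consequence of Hilbert's inequality (compare \cite{KP70}). We include the short proof.

\begin{lem}\label{lem:triangle}
Let $u_1,\dots,u_n,w_1,\dots,w_n$ be vectors of norm at most $1$ in a Hilbert space. Let $\alpha,\beta$ be real numbers, and let $\theta\geq0$. Suppose that
$$
\abs{\Re\ang{u_j,w_l}-\alpha}\leq\theta\quad\text{for }j<l,
\qquad
\abs{\Re\ang{u_j,w_l}-\beta}\leq\theta\quad\text{for }j>l.
$$
Then $\abs{\alpha-\beta}\leq2\theta+\pi/L_n$.
\end{lem}
\begin{proof}
For an integer $p$, the integral $\frac1{2\pi}\int_0^{2\pi}(\pi-\tau)e^{ip\tau}\,d\tau$ equals $i/p$ if $p\neq0$ and vanishes if $p=0$. Put $U(\tau)=\sum_je^{ij\tau}u_j$ and $W(\tau)=\sum_le^{il\tau}w_l$. By the Cauchy--Schwarz inequality and Parseval's identity,
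$$
\Bigg|\sum_{j\neq l}\frac{\ang{u_j,w_l}}{l-j}\Bigg|
=\Bigg|\frac1{2\pi}\int_0^{2\pi}(\pi-\tau)\ang{U(\tau),W(\tau)}\,d\tau\Bigg|\leq\pi n.
$$
On the other hand,
$$
\sum_{j<l}\frac1{l-j}=\sum_{t=1}^{n-1}\frac{n-t}{t}=nL_n.
$$
Hence the real part of $\sum_{j\neq l}\ang{u_j,w_l}/(l-j)$ differs from $(\alpha-\beta)nL_n$ by at most $2\theta nL_n$. Dividing by $nL_n$ gives the result.
\end{proof}

\section{Colorings from the Cantor set}\label{sec:cantor}

Let $B=\{0,1\}^\N$ be the Cantor set. We use repeatedly that a nonempty clopen subset of $B$ can be split into any positive finite number of nonempty clopen sets.

\begin{defn}
An action of $\Gamma$ on $B$ by homeomorphisms is \emph{transitive on partitions} if, for any two partitions $(U_1,\dots,U_n)$ and $(U_1',\dots,U_n')$ of $B$ into nonempty clopen sets, there is $\gamma\in\Gamma$ with $\gamma U_j=U_j'$ for all $j$.
\end{defn}

\begin{exmp}\label{ex:V}
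For a finite binary word $u$, let $[u]\sub B$ be the cylinder of sequences beginning with $u$. Thompson's group $V$ consists of the homeomorphisms $u_jz\mapsto w_jz$, where $([u_1],\dots,[u_p])$ and $([w_1],\dots,[w_p])$ are partitions of $B$ into cylinders \cite{CFP96}. A nonempty clopen set is a disjoint union of exactly $p$ cylinders for every large $p$. So we can split $U_j$ and $U_j'$ into equally many cylinders, and it follows that $V$ is transitive on partitions. The group $V$ is generated by two elements \cite{BQ17}. Therefore $\bF_2$, and every group that surjects onto $\bF_2$, has an action that is transitive on partitions.
\end{exmp}

In this section and the next, we fix an action of $\Gamma$ on $B$ that is transitive on partitions, and an odd cycle $C$ with vertex set $Z$.

\subsection{Types of pairs}

Let $\cP$ be the set of continuous surjections $B\to Z$. The group acts on $\cP$ by $(\gamma f)(b)=f(\gamma^{-1}b)$, and this action is transitive. The \emph{type} of a pair $(f,g)\in\cP^2$ is
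$$
\tp(f,g)=\{(f(b),g(b)):b\in B\}\sub Z^2.
$$
Types are preserved by $\Gamma$. Conversely, two pairs of the same type $R$ lie in the same orbit, because each of them is a partition of $B$ into nonempty clopen sets indexed by $R$.

For odd $t\geq1$, let $R_t\sub Z^2$ be the set of pairs that are joined in $C$ by a walk of length exactly $t$. Thus $R_1$ is the edge relation of $C$. Each $R_t$ is symmetric and projects onto $Z$, and $R_t\sub R_{t+2}$. Since $C$ is an odd cycle, $R_t=Z^2$ for all odd $t\geq\abs{Z}$. We fix $q\geq1$ with $3^q\geq\abs{Z}$.

Fix a base point $f_0\in\cP$, let $K\leq\Gamma$ be its stabilizer, and define
$$
\Sigma_t=\{\gamma\in\Gamma:\tp(f_0,\gamma f_0)=R_t\},\qquad \Sigma=\Sigma_1.
$$

\begin{lem}\label{lem:doublecoset}
For each odd $t$, the set $\Sigma_t$ is symmetric and is a single double coset of $K$. Moreover, for $x,y\in\Gamma$, we have $x^{-1}y\in\Sigma_t$ if and only if $\tp(xf_0,yf_0)=R_t$.
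\end{lem}
\begin{proof}
The last statement holds because types are preserved by $\Gamma$. It implies that $\Sigma_t$ is symmetric and that $K\Sigma_tK=\Sigma_t$. Splitting $B$ into clopen sets indexed by $R_t$ produces a pair of type $R_t$, so $\Sigma_t$ is nonempty. If $\gamma,\gamma'\in\Sigma_t$, then some $k\in\Gamma$ sends $(f_0,\gamma f_0)$ to $(f_0,\gamma'f_0)$. Then $k\in K$ and $\gamma'\in k\gamma K$.
\end{proof}

\begin{prop}\label{prop:Sigma}
The set $\Sigma$ does not contain $1$ and generates $\Gamma$. The graph $\Cay(\Gamma,\Sigma)$ has a homomorphism to $C$.
\end{prop}
\begin{proof}
The relation $R_1$ is disjoint from the diagonal, so $1\notin\Sigma$. Fix $b_0\in B$ and define $\varphi(x)=(xf_0)(b_0)$. For $s\in\Sigma$, the pair $(xf_0,xsf_0)$ has type $R_1$, so $\varphi(x)$ and $\varphi(xs)$ are adjacent in $C$. Thus $\varphi$ is a homomorphism.

To see that $\Sigma$ generates, call a sequence $h_0,\dots,h_p$ in $\cP$ a \emph{chain} if $p\geq1$ and all consecutive pairs have type $R_1$. We show that any $f,g\in\cP$ are joined by a chain.

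Suppose first that $\tp(f,g)=Z^2$, and let $p=3^q$. For each $(z,z')\in Z^2$, split the set $\{f=z,\ g=z'\}$ into nonempty clopen pieces, one for each walk of length $p$ from $z$ to $z'$. Let $h_j(b)$ be the $j$th vertex of the walk assigned to $b$, for $0\leq j\leq p$. Every walk of length $p$ is used, so $h_0=f,h_1,\dots,h_p=g$ is a chain. For general $f$ and $g$, split each nonempty set $\{f=z,\ g=z'\}$ into $\abs{Z}$ nonempty clopen pieces. This defines $h\in\cP$ with $\tp(f,h)=\tp(h,g)=Z^2$, and we concatenate two chains.

Now let $\gamma\in\Gamma$, and take a chain $h_0,\dots,h_p$ from $f_0$ to $\gamma f_0$. Choose $x_j\in\Gamma$ with $x_jf_0=h_j$, where $x_0=1$ and $x_p=\gamma$. By Lemma~\ref{lem:doublecoset}, each $x_j^{-1}x_{j+1}$ lies in $\Sigma$, and the product of these elements is $\gamma$.
\end{proof}

\subsection{Two configurations}

The spectral bound rests on the following finite patterns in $\cP$.

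\begin{lem}\label{lem:config}
Let $n\geq2$.
\begin{enumerate}
\item For every odd $t$, there are $f_1,\dots,f_n,g_1,\dots,g_n\in\cP$ such that
$$
\tp(f_j,g_l)=\begin{cases}R_t,&\text{if }j<l,\\ R_{3t},&\text{if }j>l.\end{cases}
$$
\item There are $h_1,\dots,h_n\in\cP$ such that $\tp(h_j,h_l)=Z^2$ whenever $j\neq l$.
\end{enumerate}
\end{lem}
\begin{proof}
For (2), split $B$ into nonempty clopen sets indexed by $Z^n$, and take the coordinate functions.

For (1), let $\Omega$ be the set of tuples $(a_1,\dots,a_n,c_1,\dots,c_n)\in Z^{2n}$ such that $(a_j,c_l)\in R_t$ for $j<l$ and $(a_j,c_l)\in R_{3t}$ for $j>l$. For each $(z,z')\in R_t$, the tuple with all $a_j=z$ and all $c_l=z'$ belongs to $\Omega$, because $R_t\sub R_{3t}$. Split $B$ into nonempty clopen sets indexed by $\Omega$, and let $f_j$ and $g_l$ be the coordinate functions $a_j$ and $c_l$. The tuples just described show that these functions are surjective and that $\tp(f_j,g_l)=R_t$ for $j<l$.

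Now fix $j>l$. By construction, $\tp(f_j,g_l)\sub R_{3t}$. Conversely, let $(z,z')\in R_{3t}$. Cutting a walk of length $3t$ into thirds, we find $c,a\in Z$ with
$$
(z,c),\ (c,a),\ (a,z')\in R_t.
$$
Set $a_j=z$ and $c_l=z'$, and set $a_{j'}=a$ for $j'\neq j$ and $c_{l'}=c$ for $l'\neq l$. The pair $(a_j,c_l)$ lies in $R_{3t}$, as is required for $j>l$. Every other pair $(a_{j'},c_{l'})$ is one of $(z,c)$, $(a,z')$, $(a,c)$, and so lies in $R_t\sub R_{3t}$. Hence this tuple belongs to $\Omega$, and $(z,z')\in\tp(f_j,g_l)$.
\end{proof}

\section{The spectral bound}\label{sec:spectral}

We keep the notation of Section~\ref{sec:cantor}. For each $t\in\{1,3,9,\dots,3^q\}$, fix an element $s_t\in\Sigma_t$. We first show that a vector that is almost fixed by a suitable finite part of $K$ cannot be noticeably anticorrelated with its translate by $s_1$.

\begin{prop}\label{prop:almostfixed}
For every $\eps>0$, there are a nonempty finite symmetric set $K_0\sub K$ and a number $\delta>0$ with the following property. If $\rho$ is a unitary representation of $\Gamma$, and $u$ is a vector with $\norm{u}\leq1$ and $\norm{\rho(k)u-u}\leq\delta$ for all $k\in K_0$, then
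$$
\Re\ang{\rho(s_1)u,u}\geq-\eps.
$$
\end{prop}
\begin{proof}
Choose $n\geq2$ and $\delta>0$ such that
$$
\frac1{n-1}+\frac{q\pi}{L_n}\leq\frac\eps2
\qquad\text{and}\qquad
(4q+2)\delta=\frac\eps2.
$$
For each $t\in\{1,3,\dots,3^{q-1}\}$, fix $f^t_1,\dots,f^t_n,g^t_1,\dots,g^t_n$ as in Lemma~\ref{lem:config}(1). Fix also $h_1,\dots,h_n$ as in Lemma~\ref{lem:config}(2). Call the pairs $(f^t_j,g^t_l)$ and $(h_j,h_l)$ with $j\neq l$ \emph{relevant}. There are finitely many relevant pairs, and each has type $R_t$ for some $t\in\{1,3,\dots,3^q\}$.

For each $f\in\cP$, choose $\gamma_f\in\Gamma$ with $\gamma_ff_0=f$. Whenever $(f,g)$ is a relevant pair and $t\in\{1,3,\dots,3^q\}$ satisfies $\tp(f,g)=R_t$, Lemma~\ref{lem:doublecoset} lets us fix an expression
\begin{equation}\label{eq:kk}
\gamma_f^{-1}\gamma_g=k\,s_t\,k',\qquad k,k'\in K.
\end{equation}
Let $K_0$ consist of all the elements $k,k'$ in these expressions, together with their inverses. Note that $K_0$ and $\delta$ do not depend on a representation.

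Now let $\rho$ and $u$ be as in the statement. Put
$$
u_f=\rho(\gamma_f)u,\qquad \alpha_t=\Re\ang{\rho(s_t)u,u}.
$$
For a relevant pair of type $R_t$, equation \eqref{eq:kk} gives $\ang{u_g,u_f}=\ang{\rho(s_t)\rho(k')u,\rho(k^{-1})u}$. Both $\rho(k')u$ and $\rho(k^{-1})u$ are within $\delta$ of $u$, so
\begin{equation}\label{eq:close}
\abs{\Re\ang{u_f,u_g}-\alpha_t}\leq2\delta.
\end{equation}
We apply Lemma~\ref{lem:triangle} to the vectors $u_{f^t_j}$ and $u_{g^t_l}$, with $\theta=2\delta$. This gives
$$
\abs{\alpha_t-\alpha_{3t}}\leq4\delta+\frac{\pi}{L_n}\qquad\text{for }t=1,3,\dots,3^{q-1}.
$$
Next, the pairs $(h_j,h_l)$ with $j\neq l$ have type $Z^2=R_{3^q}$. So \eqref{eq:close} gives
$$
0\leq\Big\lVert\sum_{j=1}^nu_{h_j}\Big\rVert^2\leq n+n(n-1)(\alpha_{3^q}+2\delta),
$$
and hence $\alpha_{3^q}\geq-\frac1{n-1}-2\delta$. Combining these estimates, we obtain
$$
\alpha_1\geq-\frac1{n-1}-2\delta-q\Big(4\delta+\frac\pi{L_n}\Big)\geq-\eps.
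$$
This proves the proposition.
\end{proof}

Averaging along a lazy random walk on $K$ makes every vector almost fixed, at a rate that does not depend on the representation. This gives the main result of the section.

\begin{thm}\label{thm:spectral}
For every $\eps>0$, there is a finitely supported symmetric probability measure $\nu$ with $\supp\nu\sub\Sigma$ and $m(\nu)\geq-\eps$.
\end{thm}
\begin{proof}
Let $K_0$ and $\delta$ be given by Proposition~\ref{prop:almostfixed}, and choose an integer $r\geq2\abs{K_0}/\delta^2$. Write $\mathbf 1_\gamma$ for the point mass at $\gamma$, and define
$$
\kappa=\frac12\mathbf 1_1+\frac1{2\abs{K_0}}\sum_{k\in K_0}\mathbf 1_k,
\qquad
\nu=\kappa^{*r}*\frac{\mathbf 1_{s_1}+\mathbf 1_{s_1^{-1}}}2*\kappa^{*r}.
$$
The probability measure $\nu$ is symmetric and finitely supported. By Lemma~\ref{lem:doublecoset}, its support lies in $K\Sigma K=\Sigma$.

Let $\rho$ be a unitary representation, and let $v$ be a unit vector. The operator $Q=\rho(\kappa)$ is self-adjoint and satisfies $0\leq Q\leq I$. Put $u=Q^rv$, so that $\norm{u}\leq1$. Since $(1-x)x^{2r}\leq1/(2r+1)$ on $[0,1]$, the spectral theorem gives
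$$
\frac1{\abs{K_0}}\sum_{k\in K_0}\norm{\rho(k)u-u}^2
=4\ang{(I-Q)u,u}
=4\ang{(I-Q)Q^{2r}v,v}\leq\frac2r.
$$
Therefore $\norm{\rho(k)u-u}\leq\delta$ for every $k\in K_0$. By Proposition~\ref{prop:almostfixed},
$$
\ang{\rho(\nu)v,v}=\Re\ang{\rho(s_1)u,u}\geq-\eps.
$$
Since $\rho$ and $v$ were arbitrary, $m(\nu)\geq-\eps$.
\end{proof}

\begin{cor}\label{cor:recurrence}
For every pmp action of $\Gamma$ on $(X,\mu)$ and every measurable $A\sub X$,
$$
\sup_{s\in\Sigma}\mu(A\cap sA)\geq\mu(A)^2.
$$
\end{cor}
\begin{proof}
By Theorem~\ref{thm:spectral} and Lemma~\ref{lem:hoffman}(1), the supremum is at least $\mu(A)^2-\eps$ for every $\eps>0$.
\end{proof}

Taking $\Gamma=\bF_2$ as in Example~\ref{ex:V} and using Proposition~\ref{prop:Sigma}, we obtain Theorem~\ref{main:recurrence}.

\begin{remark}
The bound $m(\nu)\geq-\eps$ also applies to the regular representation on $\ell^2(\Gamma)$, where the $3$-coloring of $\Cay(\Gamma,\Sigma)$ is visible. There is no conflict. The block inequality of \cite[Lemma~6.6]{HST26}, applied to the three color classes, shows only that the top of the spectrum of $\nu$ on $\ell^2(\Gamma)$ is at most $2\eps$. In a pmp action, the constant functions force the top of the spectrum to be $1$. This is how nonamenability separates ordinary colorings from invariant ones.
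\end{remark}

\section{Invariant colorings}\label{sec:colorings}

We now pass to finite generating sets. By Example~\ref{ex:V}, the following theorem contains Theorem~\ref{main:F2}. It also applies to $V$ itself and to every finitely generated group that surjects onto $\bF_2$.

\begin{thm}\label{thm:cayley}
Let $\Gamma$ be a finitely generated group with an action on $B$ that is transitive on partitions. Let $C$ be an odd cycle, and let $k\geq2$. Then $\Gamma$ has a Cayley graph $G$ with the following properties:
\begin{enumerate}
\item $G$ has a homomorphism to $C$, and $\chi(G)=3$.
\item Every invariant random independent set in $G$ has density at most $1/(k+1)$. In particular, $G$ has no invariant random $k$-coloring.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Sigma$ be as in Section~\ref{sec:cantor}, and let $\nu$ be given by Theorem~\ref{thm:spectral} for $\eps=1/k$. By Proposition~\ref{prop:Sigma}, the set $\Sigma$ generates the finitely generated group $\Gamma$. So there is a finite symmetric generating set $S$ with $\supp\nu\sub S\sub\Sigma$. Put $G=\Cay(\Gamma,S)$.

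Property (2) follows from Lemma~\ref{lem:hoffman}(2). Since $G$ is a subgraph of $\Cay(\Gamma,\Sigma)$, it has a homomorphism to $C$, and hence $\chi(G)\leq3$. If $G$ were bipartite, Lemma~\ref{lem:positive}(2) would give an invariant random $k$-coloring, contradicting (2).
\end{proof}

Next, we prove Theorem~\ref{main:dichotomy}.

\begin{thm}\label{thm:dichotomy}
Let $H$ and $H'$ be finite simple graphs, each with at least one edge. Every Cayley graph with a homomorphism to $H$ has an invariant random homomorphism to $H'$ if and only if $H$ is bipartite.
\end{thm}
\begin{proof}
If $H$ is bipartite, then so is every graph with a homomorphism to $H$, and Lemma~\ref{lem:positive}(2) applies. Otherwise, $H$ contains an odd cycle $C$. Apply Theorem~\ref{thm:cayley} to $\bF_2$, with this cycle and with $k$ equal to the number of vertices of $H'$. The resulting Cayley graph has a homomorphism to $H$. An invariant random homomorphism to $H'$ would be an invariant random $k$-coloring, so none exists.
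\end{proof}

The last result of this section is Theorem~\ref{main:groups}.

\begin{thm}\label{thm:groups}
Let $\Gamma$ be a group that contains $\bF_2$ and has a finite symmetric generating set $S_0\sub\Gamma\setminus\{1\}$. For every $k\geq2$, some Cayley graph of $\Gamma$ has chromatic number at most $3(\abs{S_0}+1)$ and no invariant random $k$-coloring.
\end{thm}
\begin{proof}
Let $S_1\sub\bF_2$ be a generating set given by Theorem~\ref{thm:cayley}, and put $G=\Cay(\Gamma,S_0\cup S_1)$. The graph $\Cay(\Gamma,S_1)$ is a disjoint union of copies of $\Cay(\bF_2,S_1)$, so it is $3$-colorable. The graph $\Cay(\Gamma,S_0)$ can be colored greedily with $\abs{S_0}+1$ colors. The product of these two colorings is a proper coloring of $G$. An invariant random $k$-coloring of $G$ would restrict to an $\bF_2$-invariant random $k$-coloring of $\Cay(\bF_2,S_1)$, which is impossible.
\end{proof}

\begin{remark}
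Together with Lemma~\ref{lem:positive}(1), this determines whether the question of Lyons and Schramm holds for all Cayley graphs of $\Gamma$, except when $\Gamma$ is nonamenable and does not contain $\bF_2$. Our results do not decide that case.
\end{remark}

\section{Graphs of large girth}\label{sec:girth}

In this section, we remove both the short cycles and the weights. We use Grothendieck's inequality in the following form; the constant $2$ is valid by \cite{Kri79}. If $(a_{ij})$ is a real $N\times N$ matrix and $u_i,w_j$ are vectors of norm at most $1$ in a Hilbert space, then
\begin{equation}\label{eq:groth}
\Big|\sum_{i,j}a_{ij}\Re\ang{u_i,w_j}\Big|\leq2\max_{x,y\in\{\pm1\}^N}\Big|\sum_{i,j}a_{ij}x_iy_j\Big|.
\end{equation}

\begin{thm}\label{thm:girth}
Let $C$ be an odd cycle, let $g\geq3$, and let $\eps>0$. There is a Cayley graph $\Cay(\Gamma,S)$ of a finitely generated free group that has a homomorphism to $C$, has girth at least $g$, and satisfies $m(\nu_S)\geq-\eps$, where $\nu_S$ is the uniform measure on $S$.
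\end{thm}
\begin{proof}
Put $\eta=\eps/6$. By Example~\ref{ex:V}, Proposition~\ref{prop:Sigma}, and Theorem~\ref{thm:spectral}, there is a symmetric probability measure $\nu$ on $\bF_2$, with finite support $W\not\ni1$, such that $m(\nu)\geq-\eta$ and $\Cay(\bF_2,W)$ has a homomorphism to $C$. Fix $D\geq1$ with $8\abs{W}\leq\eta\sqrt D$.

Let $N\geq D$ be a large integer, and write $[N]=\{1,\dots,N\}$. Form a random set $\cE\sub[N]\times W\times[N]$ by including each triple $(i,s,j)$ independently with probability $D\nu(s)/N$. We regard $\cE$ as a multigraph on $[N]$, in which $(i,s,j)$ is an edge from $i$ to $j$. Cycles in $\cE$ ignore directions, and they include loops and pairs of parallel edges. Let $A_s(i,j)$ be the indicator of the event $(i,s,j)\in\cE$.

\begin{claim}\label{claim:random}
With probability tending to $1$ as $N\to\infty$, the following hold:
\begin{enumerate}
\item $\abs{\cE}\geq\frac34DN$.
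\item $\cE$ has at most $\sqrt N$ cycles of length less than $g$.
\item For all $s\in W$ and all $x,y\in\{\pm1\}^N$,
$$
\Big|\sum_{i,j}\Big(A_s(i,j)-\frac{D\nu(s)}N\Big)x_iy_j\Big|\leq4N\sqrt D.
$$
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:random}]
The variable $\abs{\cE}$ has mean $DN$ and variance at most $DN$, so (1) follows from Chebyshev's inequality. The expected number of edges between two given vertices is at most $2D/N$, and the edges of a cycle are distinct triples. Hence the expected number of cycles of length $\ell$ is at most $N^\ell(2D/N)^\ell=(2D)^\ell$, and (2) follows from Markov's inequality.

For fixed $s,x,y$, the sum in (3) has independent centered terms that are bounded by $1$ in absolute value, and its variance is at most $DN$. By Bernstein's inequality, the probability that (3) fails for this choice is at most
$$
2\exp\Big(-\frac{16DN^2}{2DN+\frac83N\sqrt D}\Big)\leq2e^{-3N}.
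$$
There are $\abs{W}4^N$ choices of $s,x,y$, so a union bound proves (3).
\end{proof}

Fix $\cE$ as in the claim, with $N$ so large that $\sqrt N\leq\min\{\eta,\frac14\}DN$. Delete one edge from each cycle of length less than $g$, and call the result $\cE'$. Then $\abs{\cE'}\geq DN/2$.

Let $F$ be the free group on new generators $t_1,\dots,t_N$, and let $\Lambda=\bF_2*F$. For $e=(i,s,j)$, put
$$
\gamma_e=t_i^{-1}s\,t_j\in\Lambda.
$$
An \emph{oriented edge} of $\cE'$ is an edge $e$ or its reversal $\bar e$, and we set $\gamma_{\bar e}=\gamma_e^{-1}$. Let $S=\{\gamma_e^{\pm1}:e\in\cE'\}$, and let $\Gamma\leq\Lambda$ be the subgroup generated by $S$. Since $\Lambda$ is free, $\Gamma$ is a finitely generated free group.

\begin{claim}\label{claim:girth}
Let $e_1,\dots,e_\ell$ be oriented edges of $\cE'$, where $1\leq\ell<g$ and $e_{a+1}\neq\bar e_a$ for all $a<\ell$. Then $\gamma_{e_1}\cdots\gamma_{e_\ell}\neq1$.
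\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:girth}]
Break the sequence into maximal runs in which each edge ends where the next begins. Say that the $b$th run goes from $i_b$ to $j_b$, for $1\leq b\leq p$. Each run is a non-backtracking walk of length less than $g$ in $\cE'$, so $i_b\neq j_b$. By maximality, $j_b\neq i_{b+1}$. The retraction $\Lambda\to F$ that kills $\bF_2$ sends $\gamma_{e_1}\cdots\gamma_{e_\ell}$ to
$$
t_{i_1}^{-1}t_{j_1}\,t_{i_2}^{-1}t_{j_2}\cdots t_{i_p}^{-1}t_{j_p},
$$
which is a nonempty reduced word.
\end{proof}

The cases $\ell=1,2$ of the claim show that $1\notin S$ and that distinct oriented edges give distinct elements of $S$. Thus $\abs{S}=2\abs{\cE'}$. The full claim then shows that $\Cay(\Gamma,S)$ has girth at least $g$. Moreover, the retraction $\Lambda\to\bF_2$ that kills $F$ maps $S$ into $W$. It therefore restricts to a graph homomorphism from $\Cay(\Gamma,S)$ to $\Cay(\bF_2,W)$, and the latter graph maps to $C$.

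It remains to bound $m(\nu_S)$, which we may compute in the larger group $\Lambda$. Let $\rho$ be a unitary representation of $\Lambda$, and let $v$ be a unit vector. Put $v_i=\rho(t_i)v$ and $w=\frac1N\sum_iv_i$, so that $\norm{w}\leq1$. For $e=(i,s,j)$, we have $\ang{\rho(\gamma_e)v,v}=\ang{\rho(s)v_j,v_i}$. For each $s\in W$, we apply \eqref{eq:groth} and Claim~\ref{claim:random}(3) to the unit vectors $v_i$ and $\rho(s)v_j$. Summing over $s$ gives
\begin{align*}
\sum_{e\in\cE}\Re\ang{\rho(\gamma_e)v,v}
&\geq\sum_{s\in W}\frac{D\nu(s)}N\sum_{i,j}\Re\ang{\rho(s)v_j,v_i}-8\abs{W}N\sqrt D\\
&=DN\ang{\rho(\nu)w,w}-8\abs{W}N\sqrt D\\
&\geq-2\eta DN.
\end{align*}
Passing from $\cE$ to $\cE'$ changes this sum by at most $\sqrt N\leq\eta DN$. Consequently,
$$
\ang{\rho(\nu_S)v,v}=\frac1{\abs{\cE'}}\sum_{e\in\cE'}\Re\ang{\rho(\gamma_e)v,v}\geq-\frac{3\eta DN}{DN/2}=-\eps.
$$
Hence $m(\nu_S)\geq-\eps$, as required.
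\end{proof}

The following corollary completes the proof of Theorem~\ref{main:girth}.

\begin{cor}\label{cor:schreier}
Let $\Gamma$ and $S$ be as in Theorem~\ref{thm:girth}. Every invariant random independent set in $\Cay(\Gamma,S)$ has density at most $\eps/(1+\eps)$. If $\G$ is the Schreier graph, with respect to $S$, of a free pmp action of $\Gamma$ on a standard probability space $(X,\mu)$, then
$$
m(T_\G)\geq-\eps\abs{S}\qquad\text{and}\qquad\chi^{\mathrm{ap}}_\mu(\G)\geq1+\frac1\eps.
$$
\end{cor}
\begin{proof}
The first statement is Lemma~\ref{lem:hoffman}(2). For the second, let $\rho$ be the representation on $L^2(X)$. Since the action is free, $\G$ is $\abs{S}$-regular and $T_\G=\abs{S}\rho(\nu_S)$. Thus $M(T_\G)=\abs{S}$ and $m(T_\G)\geq-\eps\abs{S}$. The measurable Hoffman bound \cite[Theorem~6.8]{HST26}, in which $m(T_\G)<0$, now gives $\chi^{\mathrm{ap}}_\mu(\G)\geq1-M(T_\G)/m(T_\G)\geq1+1/\eps$.
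\end{proof}

\end{document}
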